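\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{problem}{Problem}

\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\ord}{\operatorname{ord}}

\title{Formulas and recurrences for multiparameter $q$-Euler numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Kim's enumeration formula for the $(t,q)$-Euler numbers to two free
parameters, answering two of his questions. His linear recurrence becomes a
quadratic one. We then determine how far such a theorem extends when any number
of parameters is allowed. For a nonterminating continued fraction with weights
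$f(q^n)$, where $f$ is a polynomial with $f(0)=1$ and $q\ne0$ is not a root of
unity, the Touchard--Riordan coefficients satisfy a recurrence, linear or not,
if and only if $f(s)=1+As^d+Bs^{2d}$. In all other cases the $q$-shifts of their
generating function, together with all derivatives, are algebraically
independent.
\end{abstract}

\maketitle

\section{Introduction}

The secant and tangent numbers are the coefficients of the continued fractions
with weights $n^2$ and $n(n+1)$. Replacing integers by $q$-integers gives the
$q$-Euler numbers of Han, Randrianarivony, and Zeng \cite{HRZ}. More generally,
let $[n]_{t,q}=(1-tq^n)/(1-q)$ and define the \emph{multiparameter $q$-Euler
numbers} by
\[
\sum_{n\ge0}E_n(t_1,\dots,t_r;q)x^n=
\cfrac{1}{1-\cfrac{[1]_{t_1,q}\cdots[1]_{t_r,q}\,x}
{1-\cfrac{[2]_{t_1,q}\cdots[2]_{t_r,q}\,x}{\cdots}}}.
\]
Put $f(s)=(1-t_1s)\cdots(1-t_rs)=\sum_jf_js^j$ and consider the T-fraction
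\begin{equation}\label{eq:F}
F(v)=\sum_{k\ge0}C_kv^k=
\cfrac{1}{1+v-\cfrac{f(q)v}{1+v-\cfrac{f(q^2)v}{\cdots}}}.
\end{equation}
By a lemma of Josuat-Verg\`es and Kim \cite[Lemma~1.2]{JVK}, which holds for
arbitrary weights,
\begin{equation}\label{eq:ballot}
E_n(t_1,\dots,t_r;q)=\frac1{(1-q)^{rn}}\sum_{k=0}^n
\left(\binom{2n}{n-k}-\binom{2n}{n-k-1}\right)C_k.
\end{equation}
An enumeration formula for $E_n$ therefore amounts to a description of $C_k$.
We write $(a;q)_n=\prod_{i=0}^{n-1}(1-aq^i)$ and
$\qbinom nk=(q;q)_n/((q;q)_k(q;q)_{n-k})$.

For $f=1-s$, Touchard \cite{Tou} and Riordan \cite{Rio} found
$C_k=(-1)^kq^{k(k+1)/2}$. Josuat-Verg\`es treated the $q$-Euler numbers
\cite{JV1} and the moments of the Al-Salam--Chihara polynomials \cite{JV2}. For
$f=(1-s)(1-ts)$, Kim \cite[Theorem~1.1]{Kim} proved that
$C_k=t^kq^{k(k+1)}T_k(t^{-1},q^{-1})$, where $T_0=1$ and
\begin{equation}\label{eq:Kim}
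T_k(t,q)=T_{k-1}(t,q)+(1+t)(-q)^{k^2}
+(1-t^2)\sum_{i=1}^{k-1}(-q)^{k^2-i^2}T_{i-1}(t,q).
\end{equation}
Kim and Stanton \cite{KS} later gave formulas for all Askey--Wilson moments. In
Kim's case they obtain
\begin{equation}\label{eq:KS}
C_k=(-q)^k\sum_{i=0}^kt^iq^{\binom{k-i}2}(q;q^2)_i\qbinom{k+i}{k-i}.
\end{equation}
In all of these results the $n$th weight contains the factor $1-q^n$. Kim
\cite[Problems~1 and~2]{Kim} asked for formulas when $f=1-ys$ and when
$f=(1-ys)(1-ts)$. Prodinger \cite{Pro} wrote $F$ as a quotient of two series in
the first case and in some instances of the second.

Our main results are Theorems~\ref{thm:two} and \ref{thm:class}. The first
extends \eqref{eq:Kim} to two free parameters.

\begin{thm}\label{thm:two}
We have
\[
E_n(y,t;q)=\frac1{(1-q)^{2n}}\sum_{k=0}^n
\left(\binom{2n}{n-k}-\binom{2n}{n-k-1}\right)C_k,
\]
where $C_{-1}=0$, $C_0=D_0=1$, and for $k\ge1$,
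\begin{align*}
C_k&=(y+t-1)(q^{2k}-q)C_{k-1}+q^{2k-1}C_{k-2}+D_k-qD_{k-1},\\
D_k&=(1-y)(1-t)\sum_{i=1}^kq^{2i}C_{i-1}C_{k-i}.
\end{align*}
Equivalently, with $\tau=y+t-1$,
\begin{equation}\label{eq:ric}
(1+q\tau v)F(v)-q^2v(\tau+qv)F(q^2v)
=(1-qv)\bigl(1+q^2(1-y)(1-t)vF(v)F(q^2v)\bigr).
\end{equation}
\end{thm}

At $y=1$ the quadratic term disappears and we recover \eqref{eq:Kim}. There is
also an explicit formula.

\begin{prop}\label{prop:formula}
For $f=(1-ys)(1-ts)$, with $y,t,q$ indeterminates, we have
\begin{equation}\label{eq:formula}
C_k=\sum_{m=0}^k(-1)^m
\sum_{\substack{k_0+\dots+k_m=k\\ k_0\ge0,\ k_1,\dots,k_m\ge1}}
\beta_{k_0}(qy)\beta_{k_1}(y)\cdots\beta_{k_m}(y),
\end{equation}
where
\[
\beta_k(s)=(-q)^k\sum_{i=0}^k\left(\frac ty\right)^iq^{\binom{k-i}2}
\frac{(s;q)_{k+i}}{(q^2;q^2)_i(q;q)_{k-i}}.
\]
\end{prop}

This answers Kim's Problem~2, and $t=0$ answers his Problem~1. If $y=1$, only
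$m=0$ contributes and we get \eqref{eq:KS}.

One may now hope for a recurrence of higher degree for three or more
parameters, for instance for the weights $[n]_{1,q}^3$. We settle this question
for a very wide notion of recurrence.

\begin{defn}
A \emph{recurrence} for $(C_k)$ is a nonzero polynomial relation, with
coefficients rational in $v$, among the series
\begin{equation}\label{eq:shifts}
\sum_{k\ge0}k^lq^{ik}C_kv^k=\left(v\frac d{dv}\right)^lF(q^iv),
\qquad i\in\ZZ,\quad l\ge0.
\end{equation}
It is \emph{linear} if it has degree one, possibly with a constant term.
\end{defn}

In terms of the $C_k$, this allows convolutions $\sum C_{k_1}\cdots C_{k_m}$ of
any fixed length, weighted by polynomials in the $k_j$ and $q^{\pm k_j}$.

\begin{thm}\label{thm:class}
Let $r\ge1$ and let $q,t_1,\dots,t_r$ be nonzero elements of a field of
characteristic zero. Suppose that $q$ is not a root of unity and that
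$f(q^n)\ne0$ for all $n\ge1$.
\begin{enumerate}
\item[(a)] The sequence $(C_k)$ satisfies a recurrence if and only if
$f(s)=1+As^d+Bs^{2d}$ for some constants $A,B$ and some $d\ge1$. Otherwise the
series \eqref{eq:shifts} are algebraically independent.
\item[(b)] It satisfies a linear recurrence if and only if, in addition,
$f(1)=0$.
\end{enumerate}
\end{thm}

Thus, up to replacing $q$ by $q^d$, Theorem~\ref{thm:two} covers every case in
which a recurrence exists, and Kim's theorem is exactly its linear part. The
parameters need not be generic. The excluded cases are trivial: $F$ is rational
if the fraction terminates, and algebraic if $q$ is a root of unity.

Theorem~\ref{thm:class} also limits the possible explicit formulas. A series is
\emph{$q$-holonomic} if its $q$-shifts span a finite-dimensional space over the
rational functions. This holds when its coefficients are proper
$q$-hypergeometric sums with a fixed number of summation indices \cite{WZ}, as
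in \eqref{eq:KS}.

\begin{cor}\label{cor:no}
Keep the hypotheses of Theorem~\ref{thm:class}. If $f(1)\neq0$, then $F$ is not
$q$-holonomic. In particular \eqref{eq:formula} cannot be reduced to such a sum
with a fixed number of indices. If $f$ is not of the form $1+As^d+Bs^{2d}$, for
example if $f=(1-s)^r$ with $r\ge3$, then $F$ is not a quotient, nor any
algebraic function, of finitely many $q$-holonomic series.
\end{cor}

The two-parameter case belongs to the associated Al-Salam--Chihara polynomials.
Their continued fractions are known to be quotients of basic hypergeometric
series \cite{AI,IR}, and Proposition~\ref{prop:formula} is a coefficientwise
version of this fact. Magnus \cite{Mag} showed that Riccati difference equations
govern the associated Askey--Wilson polynomials, and \eqref{eq:ric} is an
explicit equation of his type. The main novelty of this paper is the converse,
Theorem~\ref{thm:class}(a). The transcendence theorems in \cite{DHR,HS} concern
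solutions of a linear $q$-difference equation as functions of the variable of
that equation. In our problem that variable is specialized to $1$, and $v$ is
only a parameter of the equation.

Section~\ref{sec:two} treats the two-parameter case. In Section~\ref{sec:inf} we
continue $F$ analytically and describe it near $v=\infty$.
Section~\ref{sec:alg} restricts the relations that a function with this
description can satisfy. In Section~\ref{sec:proof} we combine this with the
symmetry $v\leftrightarrow1/v$ to prove Theorem~\ref{thm:class}. Two open
questions are stated in Section~\ref{sec:end}.

\section{Proofs of Theorem~\ref{thm:two} and Proposition~\ref{prop:formula}}
\label{sec:two}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
By \eqref{eq:ballot} it suffices to prove \eqref{eq:ric}, whose coefficient of
$v^k$ is the stated recurrence. Write $F_{y,t}$ for $F$, and let $R_{y,t}$ be the
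left side of \eqref{eq:ric} minus the right side. Put $\lambda=(1-qy)(1-qt)$,
$\tau_1=qy+qt-1$, $X=F_{qy,qt}(v)$, and $X'=F_{qy,qt}(q^2v)$. Then
\[
1/F_{y,t}(v)=1+v-\lambda vX,\qquad 1/F_{y,t}(q^2v)=1+q^2v-\lambda q^2vX'.
\]
Hence
$R_{y,t}/(F_{y,t}(v)F_{y,t}(q^2v))=p_0+\lambda v(p_1X+p_2X'+p_3XX')$, where
\begin{align*}
p_1&=q^2v(\tau+qv)+(1-qv)(1+q^2v)=1+q\tau_1v,\\
p_2&=-q^2(1+q\tau v)+q^2(1-qv)(1+v)=-q^2v(\tau_1+qv),\\
p_3&=-(1-qv)q^2\lambda v,\\
p_0&=v(1-qv)\bigl(q-1+q(1-q)\tau-q^2(1-y)(1-t)\bigr)=-\lambda v(1-qv).
\end{align*}
This says that $R_{y,t}=\lambda vF_{y,t}(v)F_{y,t}(q^2v)R_{qy,qt}$. By iteration
$R_{y,t}$ is divisible by every power of $v$, so it is zero.
\end{proof}

If we set $y=1$ in \eqref{eq:ric} and divide by $1+qtv$, we get
\[
C_k=tq^{2k}C_{k-1}+(1+t^{-1})(-qt)^k
+(1-t^2)\sum_{i=1}^{k-1}(-t)^{k-i-1}q^{k+i}C_{i-1}.
\]
This is \eqref{eq:Kim} under the substitution
$C_k=t^kq^{k(k+1)}T_k(t^{-1},q^{-1})$.

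\begin{proof}[Proof of Proposition~\ref{prop:formula}]
Let $c=t/y$, and define $g_n$ by
$\sum_ng_nX^n=(qvX;q)_\infty/(-qcvX^2;q^2)_\infty$. Euler's expansions of these
two products give
\[
\mathcal B(s):=\sum_{n\ge0}g_n(s;q)_n=\sum_{k\ge0}\beta_k(s)v^k.
\]
Comparing the generating function of the $g_n$ at $X$ and at $qX$, we find
\[
d_n:=(q^{-n}-1)g_n+vg_{n-1}+cvq^{1-n}g_{n-2}=0.
\]
With $e_n=(qs;q)_n$ we have
\begin{align*}
(s;q)_n&=q^{-n}e_n+(1-q^{-n})e_{n-1},\\
(1-qs)(1-cqs)(q^2s;q)_n&=(1-cq^{-n-1})e_{n+1}+cq^{-n-1}e_{n+2}.
\end{align*}
Therefore
\[
\mathcal B(s)-(1+v)\mathcal B(qs)+v(1-qs)(1-cqs)\mathcal B(q^2s)
=\sum_{n\ge0}(d_n-d_{n+1})e_n=0.
\]
Dividing by $\mathcal B(qs)$ and taking $s=y,qy,q^2y,\dots$, we obtain
$F=\mathcal B(qy)/\mathcal B(y)$. Since $\beta_0=1$, expanding $1/\mathcal B(y)$
as a geometric series gives \eqref{eq:formula}.
\end{proof}

\section{The T-fraction near infinity}\label{sec:inf}

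From now on the hypotheses of Theorem~\ref{thm:class} hold. The parameters and
the coefficients of a given recurrence lie in a finitely generated field. This
field embeds in $\KK=\mathbb C$ or in some $\KK=\mathbb C_p$ in such a way that
$|q|<1$. This is clear if $q$ is transcendental. If $q$ is algebraic, a place
with $|q|<1$ exists by Kronecker's theorem and the product formula. The
resulting embedding of $\mathbb Q(q)$ extends because $\KK$ is algebraically
closed and has infinite transcendence degree.

So we work over $\KK$, with $0<|q|<1$, and we put $Q=q^r$. Over $\mathbb C_p$,
holomorphic functions on discs and annuli are convergent Laurent series, and
radii are taken in $|\KK^*|$. We use only the identity theorem, Cauchy's
estimates, the maximum principle, and the finiteness of zeros in a closed
annulus, all of which hold over both fields. If $q$ is an indeterminate, one can
take $\KK=\mathbb C$.

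Let $\FF$ be the field of germs of meromorphic functions on a \emph{punctured}
neighborhood of $u=0$. Let $K\subset\FF$ be the subfield of germs that are
meromorphic at $0$ as well.

\subsection{Analytic continuation}

As in \cite{Pro}, let $B(s,v)=\sum_{m\ge0}a_m(v)s^m$, with $a_0=1$, be the
solution of
\begin{equation}\label{eq:B}
B(s,v)=(1+v)B(qs,v)-vf(qs)B(q^2s,v).
\end{equation}
In terms of coefficients, with $a_m=0$ for $m<0$,
\begin{equation}\label{eq:a}
(1-q^m)(1-vq^m)a_m=-v\sum_{j=1}^rf_jq^{2m-j}a_{m-j}.
\end{equation}

\begin{lem}\label{lem:mero}
The function $(qv;q)_\infty B(s,v)$ is entire in $(s,v)$, and
$F(v)=B(q,v)/B(1,v)$. In particular $F$ is meromorphic on $\KK$.
\end{lem}
\begin{proof}
By \eqref{eq:a}, $\tilde a_m=(qv;q)_ma_m$ is a polynomial, and on any bounded
disc $\|\tilde a_m\|\le C|q|^{2m}\max_{1\le j\le r}\|\tilde a_{m-j}\|$. Thus
$\|\tilde a_m\|$ decays faster than any geometric sequence, and
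$\sum_m\tilde a_m(q^{m+1}v;q)_\infty s^m$ is entire. Since $B(s,0)=1$, dividing
\eqref{eq:B} by $B(qs,v)$ and iterating gives \eqref{eq:F}.
\end{proof}

Let $\phi_a=f_{r-a}/f_r$ and $\tilde f(x)=\sum_{a=0}^r\phi_ax^a$, and define
\[
\Pi(s)=\prod_{n\ge1}f(q^ns),\qquad
\Pi^-(s)=\prod_{n\ge0}\tilde f(q^n/s),\qquad
\Theta(s)=\Pi(s)\Pi^-(s)=\sum_{n\in\ZZ}\theta_ns^n.
\]
Then $\Pi(1)\ne0$ and $\Theta(s)=f_r(qs)^r\Theta(qs)$. Hence
\begin{equation}\label{eq:theta}
\theta_{n+rm}=(f_rq^n)^mQ^{m(m+1)/2}\theta_n\qquad(n,m\in\ZZ).
\end{equation}

By \eqref{eq:a}, the monomial $u^bs^m$ occurs in $B(s,u)$ only if $m\le rb$. The
same is then true of $1/(B(s,u)B(qs,u))$. This function is holomorphic at
$(0,0)$, so its coefficient of $u^bs^m$ is $O(R^b)$ for some $R$. Consequently
its series converges whenever $|u|\max(1,|s|)^r$ is small, and it is a
convergent power series in $1/s$ and $us^r$. We can therefore write
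\begin{equation}\label{eq:H}
\frac{\Pi(s)}{B(s,u)B(qs,u)}=\sum_{k\ge0}h_k(u)s^k
=\Theta(s)\sum_{a,b\ge0}A_{a,b}\,s^{-a}(f_rus^r)^b,
\end{equation}
with $A_{a,b}=O(R^{a+b})$ for a possibly larger $R$. Fix $S>1/|q|$ large and
then $\rho>0$ small. For $|u|\le\rho$ the first expansion holds on $|s|\le S$,
the second holds on $|s|=S$, and
\begin{equation}\label{eq:hbound}
h_k(u)=O(S^{-k})\quad\text{uniformly.}
\end{equation}
Thus the following series defines an element of $\FF$:
\[
Y(u)=\sum_{k\ge0}\frac{h_k(u)}{q^k-u}.
\]

\begin{lem}\label{lem:conn}
We have
\begin{equation}\label{eq:ratio}
\frac{B(s,1/u)}{B(s,u)}=(1-u)\sum_{k\ge0}\frac{h_k(u)s^k}{q^k-u}
\end{equation}
and
\begin{equation}\label{eq:conn}
F(1/u)=uF(u)+\frac1{Z(u)},\qquad\text{where }
Z(u)=\frac{B(1,u)^2}{\Pi(1)}\,Y(u).
\end{equation}
\end{lem}
\begin{proof}
Let $W(s)=uB(s,1/u)B(qs,u)-B(qs,1/u)B(s,u)$. Equation \eqref{eq:B} gives
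$W(s)=f(qs)W(qs)$, and $W(0)=u-1$. So $W(s)=(u-1)\Pi(s)$. If $w(s)$ denotes the
left side of \eqref{eq:ratio}, this reads
$uw(s)-w(qs)=(u-1)\sum_kh_k(u)s^k$, which proves \eqref{eq:ratio}. At $s=1$ we
obtain
\[
F(1/u)-uF(u)=\frac{(1-u)\Pi(1)}{B(1,u)B(1,1/u)},\qquad
B(1,1/u)=(1-u)B(1,u)Y(u),
\]
and \eqref{eq:conn} follows.
\end{proof}

\subsection{The polar part of $Y$}

For $0\le j<r$, define
\begin{equation}\label{eq:gamma}
\gamma_j(u)=\sum_{l,b\ge0}A_{j+rl,b}\,q^{j(l-b)}Q^{(l-b)(l-b+1)/2}(f_ru)^l.
\end{equation}
This is holomorphic at $0$, because $A_{a,b}=O(R^{a+b})$ and
$\sum_{m\in\ZZ}R^{-m}|q|^{jm}|Q|^{m(m+1)/2}<\infty$. By \eqref{eq:H} we have
$h_k(u)=\sum_{a,b}A_{a,b}(f_ru)^b\theta_{k+a-rb}$. Setting $u=q^k$, writing
$a=j+rl$, and using \eqref{eq:theta}, we get
\begin{equation}\label{eq:res}
h_k(q^k)=\sum_{j=0}^{r-1}\gamma_j(q^k)\theta_{k+j}\qquad\text{for all large }k.
\end{equation}

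\begin{lem}\label{lem:Y}
Let $M(u)=\sum_{k\ge0}\theta_k/(q^k-u)$. Then $M\in\FF\setminus K$, and modulo
$K$ we have
\[
M(Qu)\equiv f_ruM(u),\qquad Y(u)\equiv\sum_{j=0}^{r-1}q^j\gamma_j(u)M(q^ju).
\]
\end{lem}
\begin{proof}
Since $\Theta\ne0$, \eqref{eq:theta} shows that $M$ has poles accumulating at
$0$. So $M\notin K$. For $j\ge0$, a shift of the index gives
$q^jM(q^ju)\equiv\sum_{k\ge0}\theta_{k+j}/(q^k-u)$. Taking $j=r$ and using
$\theta_{k+r}=f_rQq^k\theta_k$ gives the first congruence.

The difference of the two sides of the second is congruent to
$\sum_k\tilde h_k(u)/(q^k-u)$, where
$\tilde h_k=h_k-\sum_j\gamma_j\theta_{k+j}$. On a fixed small disc $\tilde h_k$
is holomorphic and $O(S^{-k})$. For large $k$ it vanishes at $q^k$ by
\eqref{eq:res}, so $\tilde h_k(u)/(q^k-u)$ is holomorphic and $O(S^{-k})$ by the
maximum principle. Hence the sum lies in $K$.
\end{proof}

\subsection{Nonvanishing of the $\gamma_j$}

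The next proposition is the source of the exceptional polynomials in
Theorem~\ref{thm:class}.

\begin{prop}\label{prop:nonzero}
We have $\gamma_0(0)\ne0$. If $f$ is not of the form $1+As^d+Bs^{2d}$, then
$\gamma_a(0)\ne0$ for some $0<a<r$.
\end{prop}
\begin{proof}
We first reduce to a trinomial. In the variables $x=1/s$ and $w=f_rus^r$, write
$B(s,u)=\hat B(x,w)$. Then $\hat B(x,0)=1$, and \eqref{eq:B} gives
\[
\hat B(x,w)\equiv\hat B(x/q,Qw)-Qw\tilde f(x/q)\hat B(x/q^2,Q^2w)\pmod{x^r}.
\]
For $a<r$ and $b\ge1$ we have $q^{rb-a}\ne1$, so this congruence determines the
coefficient of $x^aw^b$ recursively. Give $\phi_i$ weight $i$. The coefficient
is then a homogeneous polynomial of weight $a$ in $\phi_1,\dots,\phi_a$, and
this polynomial depends only on $q,r,a,b$. The same holds for the coefficients
of $\Pi^-$, and hence for $A_{a,b}$. By \eqref{eq:gamma},
\[
\gamma_a(0)=\sum_{b\ge0}A_{a,b}\,q^{-ab}Q^{b(b-1)/2}.
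\]
In particular $\gamma_0(0)$ depends only on $q$ and $r$.

If $f$ is not of the exceptional form, let $a$ be the least integer with
$0<a<r$, $a\ne r/2$, and $\phi_a\ne0$. Among $\phi_1,\dots,\phi_{a-1}$ only
$\phi_{r/2}$ can be nonzero, so the only nonzero monomial of weight $a$ is
$\phi_a$. Thus $\gamma_a(0)=\kappa\phi_a$, where $\kappa$ depends only on
$q,r,a$. We can therefore compute $\gamma_0(0)$ from $f=1+s^r$, and $\kappa$
from
\[
f=1+\varepsilon s^e+s^r,\qquad e=r-a.
\]
The estimates above are uniform for small $\varepsilon$. So the $\gamma_j$ and
$\theta_n$ are holomorphic in $\varepsilon$, and \eqref{eq:res} may be
differentiated. A dot will denote the derivative at $\varepsilon=0$, so that
$\kappa=\dot\gamma_a(0)$. At $\varepsilon=0$ we have $\gamma_j=0$ for $j\ne0$,
and $\theta_n=0$ unless $r\mid n$.

Next we evaluate the left side of \eqref{eq:res}. Multiply \eqref{eq:ratio} by
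$B(s,u)$ and take the coefficient of $s^n$. For large $n$ this gives
$(1-q^n)h_n(q^n)=\lim_{u\to q^n}(q^n-u)a_n(1/u)$. Put
$\alpha_m=q^ma_m(q^{-n})$ for $m<n$. Then \eqref{eq:a} gives
\[
\alpha_m=\frac{q^m\sum_{j\ge1}f_j\alpha_{m-j}}{(1-q^m)(1-q^{n-m})}
\quad(0<m<n),\qquad
h_n(q^n)=\frac{q^n\sum_{j\ge1}f_j\alpha_{n-j}}{(1-q^n)^2}.
\]
Therefore
\begin{equation}\label{eq:chain}
h_n(q^n)=\sum_{0=m_0<m_1<\dots<m_l=n}\ \prod_{i=1}^l
\frac{f_{m_i-m_{i-1}}\,q^{m_i}}{(1-q^{m_i})(1-q^{n-m_{i-1}})}.
\end{equation}

For $f=1+s^r$ and $n=rL$ this equals $Q^{L(L+1)/2}/(Q;Q)_L^2$. By \eqref{eq:res}
and \eqref{eq:theta} it also equals $\gamma_0(Q^L)Q^{L(L+1)/2}\theta_0$. Letting
$L\to\infty$ shows that $\gamma_0(0)\theta_0=(Q;Q)_\infty^{-2}\ne0$.

Now let $n=e+rL$ and $z=q^e$. The chains contributing to the derivative of
\eqref{eq:chain} are
\[
0,\ r,\ \dots,\ ir,\ e+ir,\ \dots,\ e+Lr\qquad(0\le i\le L).
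\]
Differentiating \eqref{eq:res} and dividing by $Q^{L(L+1)/2}$, we obtain
\begin{equation}\label{eq:diff}
\frac{z\,U_L}{(z;Q)_{L+1}^2}
=z^L\dot\theta_e\,\gamma_0(zQ^L)+Q^{L+1}\theta_0\,\dot\gamma_a(zQ^L),
\end{equation}
where
\[
U_L=\sum_{i=0}^L\frac{(z;Q)_i(z;Q)_{L-i}}{(Q;Q)_i(Q;Q)_{L-i}}Q^iz^{L-i}.
\]
By the $q$-binomial theorem,
\[
\sum_{L\ge0}U_LX^L=
\frac{(zQX;Q)_\infty(z^2X;Q)_\infty}{(QX;Q)_\infty(zX;Q)_\infty}.
\]
Since $|Q|<|z|<1$, the only possible poles in $|X|\le1/|Q|$ are simple poles at
$1/z$ and $1/Q$. Hence $U_L=\kappa_1z^L+\kappa_2Q^L+o(|Q|^L)$, where
\[
\kappa_2=\frac{(z;Q)_\infty(z^2/Q;Q)_\infty}{(Q;Q)_\infty(z/Q;Q)_\infty}.
\]
The product $(z^2/Q;Q)_\infty=(q^{2e-r};q^r)_\infty$ vanishes only if $2e=r$,
which we have excluded. So $\kappa_2\ne0$.

Both $(z;Q)_{L+1}$ and $\gamma_0(zQ^L)$ differ from their limits by $O(|Q|^L)$.
Thus each side of \eqref{eq:diff} is a linear combination of $z^L$ and $Q^L$ up
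to $o(|Q|^L)$. Comparing the coefficients of $Q^L$ gives
$Q\theta_0\dot\gamma_a(0)=z\kappa_2/(z;Q)_\infty^2$. Therefore $\kappa\ne0$.
\end{proof}

\section{Algebraic relations near infinity}\label{sec:alg}

On $\FF$ we have the commuting operators $\sigma g(u)=g(qu)$ and
$\delta=u\,d/du$. Put $\varphi=\sigma^r$. For $a\in K^*$ and $d\ge1$,
\begin{equation}\label{eq:unit}
\varphi^d(a)/a\text{ is holomorphic at $0$, with value }Q^{d\ord a}.
\end{equation}
Let $M_j=\sigma^jM$ for $0\le j<r$. By Lemma~\ref{lem:Y},
$\varphi M_j=f_rq^juM_j+b_j$ with $b_j\in K$. Moreover $\sigma$ acts bijectively
on
\[
\mathcal N=(K+KM_0+\dots+KM_{r-1})/K.
\]
Let $N_j$ be the class of $M_j$ in $\mathcal N$.

\begin{lem}\label{lem:basis}
The $N_j$ form a basis of $\mathcal N$ over $K$. If $Z_0=\sum_jz_jN_j$ has at
least two nonzero coefficients, then the vectors $\sigma^iZ_0$, $i\in\ZZ$, are
pairwise nonproportional over $K$.
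\end{lem}
\begin{proof}
We have $N_j\ne0$ and $\varphi^dN_j=(f_rq^ju)^dQ^{d(d-1)/2}N_j$. For nonzero
$z_j\in K$, the germ $q^{jd}\varphi^d(z_j)/z_j$ has the value
$q^{d(j+r\ord z_j)}$ at $0$. These germs are therefore different for different
$j$. So applying $\varphi$ to a shortest linear relation among the $N_j$ would
produce a shorter one, and the $N_j$ are independent. For the same reason
$\varphi^dZ_0\notin KZ_0$ for $d\ge1$. Hence $\sigma^dZ_0\notin KZ_0$.
\end{proof}

The next lemma adapts the classical Kolchin--Ostrowski argument; see \cite{HS}
for related results on difference equations.

\begin{lem}\label{lem:dich}
One of the following holds.
\begin{enumerate}
\item[(i)] The germs $\delta^lM_j$, for $0\le j<r$ and $l\ge0$, are
algebraically independent over $K$.
\item[(ii)] There is $N\in M+K$ with $\varphi N=f_ruN$, and the ideal of
relations over $K$ among the germs $\delta^l\sigma^jN$, for $0\le j<r$ and
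$l\ge0$, is homogeneous.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose that (i) fails. For some $L$ the ideal $J\subset K[X_{j,l}:l\le L]$ of
relations among the $\delta^lM_j$ is nonzero. Extend $\varphi$ to this ring by
\begin{equation}\label{eq:act}
\varphi X_{j,l}=f_rq^ju\sum_{m=0}^l\binom lmX_{j,m}+\delta^lb_j.
\end{equation}
Then $\varphi J\subset J$. Take a graded lexicographic order with
$X_{j,l}>X_{j,m}$ for $l>m$. The map $\varphi$ multiplies a monomial of degree
$D$ by an element of $\KK^*u^D$ and adds smaller terms. Let $P\in J$ be monic
with the least possible leading monomial, and let $D\ge1$ be its degree. By
minimality $\varphi P\in\KK^*u^DP$.

Write $\partial_{j,l}=\partial/\partial X_{j,l}$. The chain rule gives
$\partial_{j,m}\varphi=f_rq^ju\sum_{l\ge m}\binom lm\varphi\,\partial_{j,l}$.
This system is triangular, so each $\varphi\,\partial_{j,l}$ is a $\KK$-linear
combination of the operators $u^{-1}\partial_{j,m}\varphi$. It follows that
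$u^{-1}\varphi$ preserves the $\KK$-span of the partial derivatives of $P$ of
order $D-1$. This span is nonzero and finite-dimensional, so it contains an
eigenvector:
\[
\ell=a+\sum_{j,l}a_{j,l}X_{j,l}\neq0,\qquad
\varphi\ell=\mu u\ell,\qquad\mu\in\KK^*.
\]

By \eqref{eq:unit}, $\ell\notin K$. Suppose that the index $j$ occurs in $\ell$,
and let $l$ be maximal with $a_{j,l}\ne0$. Then
$f_rq^j\varphi(a_{j,l})=\mu a_{j,l}$, so $\mu/f_r\in q^{j+r\ZZ}$. Hence only one
$j$ occurs. If $l\ge1$, the coefficient of $X_{j,l-1}$ shows that
$c=a_{j,l-1}/a_{j,l}$ satisfies $\varphi c+l=c$. This is impossible, since $c$
and $\varphi c$ have the same constant term. Thus $\ell$ is a multiple of
$X_{j,0}+a'$ for some $a'\in K$, and $\varphi(M_j+a')=f_rq^ju(M_j+a')$. We take
$N=M+\sigma^{-j}a'$.

For any $L$, the ideal of relations among the $\delta^l\sigma^jN$ with $l\le L$
is stable under the action \eqref{eq:act} with $b_j=0$. The forms of degree $D$
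now make up a $K[\varphi]$-module. Its composition factors are one-dimensional,
each with a generator that $\varphi$ multiplies by an element of $\KK^*u^D$. By
\eqref{eq:unit}, factors belonging to different $D$ are not isomorphic. A
submodule of a direct sum of modules without common composition factors is the
sum of its intersections with the summands. So the ideal is homogeneous.
\end{proof}

We also need a standard property of linear equations.

\begin{lem}\label{lem:poles}
Let $W\in\FF$ and suppose that $\sum_{i,l}a_{i,l}\delta^l\sigma^iW\in K$, where
the $a_{i,l}\in K$ are not all zero. Then the poles of $W$ near $0$ lie in
finitely many classes modulo $q^\ZZ$.
\end{lem}
\begin{proof}
We may assume that the indices $i$ which occur lie in $[-m,0]$ and include $0$.
Take $\eta$ so small that $W$ is defined on $0<|u|\le\eta|q|^{-m}$ and the
nonzero coefficients of the equation have no zeros or poles in $0<|u|\le\eta$.
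If $\xi$ is a pole of $W$ with $|\xi|\le\eta$, the terms with $i=0$ have poles of
distinct orders at $\xi$. So $q^i\xi$ is a pole of $W$ for some $-m\le i<0$.
Repeating this step, we reach one of the finitely many poles in
$\eta\le|u|\le\eta|q|^{-m}$.
\end{proof}

For a polynomial $P$ in variables $X_{i,l}$, with $i\in\ZZ$ and $l\ge0$, let
$P[W]$ denote its value at $X_{i,l}=\delta^l\sigma^iW$.

\begin{prop}\label{prop:sing}
Suppose that at least two of the $\gamma_j$ are nonzero. If $P$ has coefficients
in $K$ and $P[1/Z]=0$, then $P$ has no terms of degree $0$ or $1$.
\end{prop}
\begin{proof}
By \eqref{eq:conn} and Lemma~\ref{lem:Y}, $Z$ has a class
$Z_0=\sum_jz_jN_j\in\mathcal N$ with at least two nonzero coefficients. We
regard $\mathcal N$ as a subspace of $\FF$, by identifying $N_j$ with $M_j$ in
case (i) of Lemma~\ref{lem:dich} and with $\sigma^jN$ in case (ii). Let
$\ell_i\in\FF$ correspond to $\sigma^iZ_0$. Then $\ell_i\ne0$ and
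$\sigma^iZ=\ell_i+g_i$ with $g_i\in K$.

In both cases the relations among the $\delta^lN_j$ form a homogeneous ideal. So
$\delta^lN_j\mapsto\varepsilon^{-1}\delta^lN_j$ defines a $K$-algebra
homomorphism into $\FF((\varepsilon))$ that commutes with $\delta$. It sends
$\sigma^iZ$ to $\varepsilon^{-1}\ell_i+g_i\ne0$, so it extends to the inverses
of these elements, and
\[
\delta^l(1/\sigma^iZ)\longmapsto\varepsilon\,\delta^l(1/\ell_i)+O(\varepsilon^2).
\]
Apply it to $P[1/Z]=0$. The coefficient of $\varepsilon^0$ shows that $P$ has no
constant term. The coefficient of $\varepsilon$ shows that the linear part
$\sum a_{i,l}X_{i,l}$ of $P$ satisfies
\begin{equation}\label{eq:lin}
\sum_{i,l}a_{i,l}\,\delta^l(1/\ell_i)=0.
\end{equation}
Suppose that some $a_{i,l}$ is nonzero.

In case (i), \eqref{eq:lin} is an identity of rational functions in the
independent variables $\delta^lN_j$. The $\ell_i$ are pairwise nonproportional
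linear forms by Lemma~\ref{lem:basis}. Since $\ell_i$ does not divide
$\delta\ell_i$, the function $\delta^l(1/\ell_i)$ has a pole of order exactly
$l+1$ along $\ell_i=0$, and it has no other pole. These poles cannot cancel, a
contradiction.

In case (ii), $Z_0$ is a germ and $\ell_i(u)=Z_0(q^iu)$. Both $Z_0$ and $1/Z_0$
now satisfy linear equations, as in the theorem of Harris and Sibuya \cite{HaSi}
on differential equations. We will show that $\varphi Z_0/Z_0\in K$, which
contradicts Lemma~\ref{lem:basis}.

By \eqref{eq:lin} and Lemma~\ref{lem:poles}, the zeros of $Z_0$ near $0$ lie in
finitely many classes $\xi Q^\ZZ$. So do its poles, because
$N_j(Qu)=f_rq^juN_j(u)$. This equation also gives
\[
Z_0(Q^nu)=(f_ru)^nQ^{n(n-1)/2}\Phi(q^n,u),\qquad
\Phi(x,u)=\sum_{j=0}^{r-1}x^jz_j(x^ru)N_j(u).
\]
The numbers $j+r\ord z_j$, for $z_j\ne0$, are distinct. So the lowest term of
$\Phi$ in $x$ has the form $cx^\nu u^mN_j(u)$ with $c\in\KK^*$.

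For a fixed $\xi$, consider the first nonzero Laurent coefficient of $\Phi$ at
$u=\xi$. It is a function of $x$ meromorphic at $0$, so it does not vanish at
$x=q^n$ for large $n$. Hence the order of $Z_0$ at $\xi Q^n$ is eventually
constant in $n$. Only finitely many classes are involved, so $\varphi Z_0/Z_0$
is holomorphic on a punctured disc.

Finally, let $u$ lie on a small circle containing no zero or pole of any $N_j$.
The value of $\varphi Z_0/Z_0$ at $Q^nu$ is
$f_rQ^nu\,\Phi(q^{n+1},u)/\Phi(q^n,u)$, and the last quotient tends uniformly to
$q^\nu$. Thus $\varphi Z_0/Z_0$ is bounded on a sequence of circles shrinking to
$0$. By Cauchy's estimates it is holomorphic at $0$, as required.
\end{proof}

\section{Proofs of Theorem~\ref{thm:class} and Corollary~\ref{cor:no}}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Suppose that $f=1+As^d+Bs^{2d}$. Then \eqref{eq:ric}, with $q$ replaced by
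$q^d$, $y+t=-A$, and $yt=B$, is a recurrence. It is linear if
$(1-y)(1-t)=f(1)=0$. It remains to prove the two converses.

(a) Suppose that $f$ is not of this form. For $H$ meromorphic on $\KK^*$, put
$H^*(u)=uH(1/u)$, so that $H^{**}=H$. Let $I(H)$ be the ideal of polynomials $P$
over $\KK(u)$ with $P[H]=0$. We have
\[
(\delta^l\sigma^iH)(1/u)=\bigl((-\delta)^l\sigma^{-i}(H^*/u)\bigr)(u).
\]
This substitution, together with $u\mapsto1/u$ on coefficients, defines an
involution $\iota$ of the polynomial ring. It does not depend on $H$, and
$\iota I(H)=I(H^*)$.

By Lemma~\ref{lem:mero} we may apply this to $G(u)=F(1/u)$. Then
$G^*=uF(u)\in K$, and $G=G^*+1/Z$ by \eqref{eq:conn}. Let $P\in I(G)$. The
polynomial obtained from $P$ by the translation
$X_{i,l}\mapsto\delta^l\sigma^iG^*+X_{i,l}$ has coefficients in $K$ and vanishes
at $1/Z$. By Propositions~\ref{prop:nonzero} and \ref{prop:sing} it has no terms
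of degree $0$ or $1$. In other words,
\begin{equation}\label{eq:key}
P\in I(G^*)\qquad\text{and}\qquad
\partial P/\partial X_{i,l}\in I(G^*)\quad\text{for all }i,l.
\end{equation}
The first statement gives $I(G)\subset I(G^*)$, and applying $\iota$ gives the
reverse inclusion. By the second statement, the proper ideal $I(G)=I(G^*)$ is
closed under all partial derivatives. In characteristic zero such an ideal is
zero. Since $G^*=uF$, the sequence $(C_k)$ satisfies no recurrence.

(b) Suppose that there is a linear recurrence and that $f(1)\ne0$. Then
$1/Z=G-G^*$ satisfies an equation as in Lemma~\ref{lem:poles}. So the zeros of
$Y$ near $0$ lie in finitely many classes modulo $q^\ZZ$. Choose $\eta>0$ so
small that the disc $|u-1|\le\eta$ avoids $0$ and meets these classes and
$q^\ZZ$ only in its center. Let $\Delta_k$ be this disc multiplied by $q^k$.

On the boundary of $\Delta_k$ we have $|q^m-u|\ge\eta'|q|^m$ for all $m$, where
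$\eta'>0$ does not depend on $k$ or $m$. Since $S>1/|q|$, the bound
\eqref{eq:hbound} and dominated convergence show that, uniformly on this
boundary,
\[
Y(u)\longrightarrow\sum_{m\ge0}h_m(0)q^{-m}=\Pi(1/q)=f(1)\Pi(1)\ne0
\qquad(k\to\infty).
\]
If $q^k$ is a pole of $Y$ and $k$ is large, then $1/Y$ is holomorphic on
$\Delta_k$, vanishes at the center, and is close to $1/\Pi(1/q)$ on the
boundary. This contradicts the maximum principle for $1/Y-1/\Pi(1/q)$. Hence
$h_k(q^k)=0$ for all large $k$, and the last step in the proof of
Lemma~\ref{lem:Y} gives $Y\in K$. But $\gamma_0\ne0$ by
Proposition~\ref{prop:nonzero}, so $Y\notin K$ by Lemmas~\ref{lem:Y} and
\ref{lem:basis}. This contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:no}]
The first assertion follows from Theorem~\ref{thm:class}(b). For the second,
note that finitely many $q$-holonomic series and all their $q$-shifts generate a
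field of finite transcendence degree over the rational functions. If $F$ were
algebraic over this field, then so would be every $F(q^iv)$. This contradicts
Theorem~\ref{thm:class}(a).
\end{proof}

\section{Concluding remarks}\label{sec:end}

Kim \cite{Kim} proved \eqref{eq:Kim} by a sign-reversing involution and
expressed $T_k(t,q)$ as a sum over self-conjugate overpartitions. Our proof of
Theorem~\ref{thm:two} is algebraic.

\begin{problem}
Extend the overpartition model to two parameters in a way that explains the
quadratic term in \eqref{eq:ric}.
\end{problem}

Theorem~\ref{thm:class} covers every polynomial $f$ with $f(0)=1$. It does not
cover rational $f$, where the symmetric associated Askey--Wilson polynomials
give further Riccati equations \cite{Mag}. For such $f$ the function $B(s,v)$
has poles in $s$, and the argument of Section~\ref{sec:inf} does not apply as it
stands.

\begin{problem}
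Let $f$ be a rational function with $f(0)=1$. If $(C_k)$ satisfies a recurrence,
must $F(q^dv)$ be a M\"obius transform of $F(v)$, with coefficients rational in
$v$, for some $d\ge1$?
\end{problem}

\end{document}
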